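\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{question}[pro]{Question}
\theoremstyle{definition}
\newtheorem{rmks}[pro]{Remarks}

\newcommand{\del}{\partial}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{On the values of the growth rate of tunnel number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kobayashi and Rieck showed that the growth rate of the tunnel number of a knot in $S^3$ is less than $1$. We prove that every real number less than $1$ that is computable in polynomial time is such a growth rate. In particular, growth rates can be transcendental. The proof rests on an exact formula for the tunnel number of an arbitrary connected sum. The formula also shows that, for every knot in $S^3$, the tunnel number of the sum of $n$ copies is within $O(\sqrt n)$ of a linear function of $n$.
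\end{abstract}

\maketitle

\section{Introduction}

This paper studies the tunnel number $t(K)$ of a knot $K\subset S^3$ when $K$ is summed with itself many times. The starting point is the classical inequality
\begin{equation}\label{eq:sub}
t(K_1\# K_2)\le t(K_1)+t(K_2)+1 .
\end{equation}
Write $nK$ for the sum of $n$ copies of $K$. Kobayashi and Rieck \cite{KR1} introduced the \emph{growth rate}
\[
gr_t(K)=\limsup_{n\to\infty}\frac{t(nK)-nt(K)}{n-1}.
\]
By (\ref{eq:sub}) the sequence $t(nK)+1$ is subadditive, so
\begin{equation}\label{eq:inf}
t(K)+gr_t(K)=\lim_{n\to\infty}\frac{t(nK)}{n}=\inf_n\frac{t(nK)+1}{n}.
\end{equation}

\begin{rmks}\label{rmks}
The following is known.
\begin{enumerate}
\item By the main theorem of \cite{KR1}, if $K$ has a $b$-bridge presentation on a Heegaard surface of genus $t(K)$, then $gr_t(K)\le 1-1/b$. In particular $gr_t(K)<1$. That paper asks which numbers occur as growth rates.
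\item Let $b_i$ be the bridge index of $K$ in genus $t(K)+1-i$. Kobayashi and Rieck \cite{KR2} later proved that $gr_t(K)\le\min_{i\ge1}(1-i/b_i)$, with equality if $K$ is meridionally small.
\item Kobayashi and Saito \cite{KS} found knots of growth rate $-1/2$. Baker, Kobayashi and Rieck \cite{BKR} found meridionally small knots with growth rates arbitrarily close to $1$.
\end{enumerate}
\end{rmks}

All of these values are rational. A real number $\xi$ is \emph{computable in polynomial time} if some Turing machine, given $j$, finds a rational number within $2^{-j}$ of $\xi$ in time polynomial in $j$. Among such numbers, the inequality $gr_t(K)<1$ turns out to be the only restriction.

\begin{thm}\label{thm:main}
Let $\xi<1$ be computable in polynomial time. Then there is a knot $K\subset S^3$ with $gr_t(K)=\xi$.
\end{thm}

Real algebraic numbers and $1/\pi$ are computable in polynomial time, so we obtain:

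\begin{cor}
Every real algebraic number less than $1$ is the growth rate of a knot in $S^3$, and so is $1/\pi$. In particular, $t(nK)$ need not be eventually the sum of a linear and a periodic function.
\end{cor}

The main tool is a formula with no smallness hypothesis. A \emph{plan} for a collection of knots consists of a generalized bridge decomposition of each knot, together with a compatible function on a planar surface bounded by the knots. Its \emph{cost} is the total genus plus a count of local extrema. The definitions are in Subsection \ref{sub:plans}.

\begin{thm}\label{thm:formula}
Let $K_1,\dots,K_n\subset S^3$ be prime knots. Then $t(K_1\#\cdots\#K_n)+2$ is the least cost of a plan for $K_1,\dots,K_n$. The least cost is attained by a plan whose decompositions are locally thin.
\end{thm}

By (\ref{eq:inf}), each value $t(nK)$ bounds the growth rate from above. Theorem \ref{thm:formula} yields a matching bound from below for every knot.

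\begin{thm}\label{thm:error}
For every knot $K\subset S^3$ there is a constant $C_K$ such that, for all $n\ge1$,
\[
0\le t(nK)+1-n\big(t(K)+gr_t(K)\big)\le C_K\sqrt n .
\]
\end{thm}

We outline the proof of Theorem \ref{thm:main}. We build prime knots that behave in a plan like polygons with prescribed sides. A torus knot saves one unit of cost if it can be attached to sides of large enough total length. For a suitable sum $K$ of such knots, an optimal plan for $nK$ is close to a tiling by Wang tiles, and the tiling computes the digits of $\xi$.

Several ideas come from elsewhere. The thinning process is due to Taylor and Tomova \cite{TT1}, who cut along thin spheres in \cite{TT2} to obtain inequalities for connected sums. What we add is the planar surface, which records enough to give an equality. The distance arguments follow \cite{Ha,BS,Jo,KQ}. Encoding a real number in a hierarchy of tiled computations is an idea used for entropies by Hochman and Meyerovitch \cite{HM}, and for ground state energies by Watson and Cubitt \cite{WC} and Aharonov and Irani \cite{AI}.

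There are only countably many knots, so Theorem \ref{thm:main} needs some hypothesis on $\xi$. We do not determine the set of growth rates exactly, and our knots are composite. Two further questions remain.

\begin{question}
Can a hyperbolic knot have irrational growth rate?
\end{question}

\begin{question}
Is the exponent $1/2$ in Theorem \ref{thm:error} optimal?
\end{question}

\section{Preliminaries}

Knots are oriented and lie in $S^3$. Surfaces are transverse to the knot $K$ under discussion, and isotopies preserve $K$. A simple closed curve in $S\setminus K$ is \emph{inessential} in the surface $S$ if it bounds a disk in $S$ meeting $K$ at most once. A \emph{c-disk} for $S$ is a disk with essential boundary in $S$ and interior disjoint from $S$ that meets $K$ at most once. A surface is \emph{c-essential} if it has no c-disk and is essential in the exterior of $K$.

\subsection{Thin position}

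We use the theory of \cite{TT1}, with shorter names. A \emph{body} $C$ (a v.p.-compressionbody) is connected and is obtained by attaching 1-handles to $\del_-C\times I$ and to some 0-handles. The knot meets $\del_-C\times I$ in vertical arcs. Each handle is either \emph{empty} (disjoint from $K$), a 0-handle containing one unknotted arc, or a 1-handle meeting $K$ in its core. Put $\del_+C=\del C\setminus\del_-C$. A component of $K\cap C$ is a \emph{bridge arc} (both ends on $\del_+C$), a \emph{vertical arc} (one end on $\del_+ C$), a \emph{ghost arc} (both ends on $\del_-C$), or a \emph{core loop}.

A \emph{decomposition} $\HH$ of $K$ (an oriented multiple v.p.-bridge surface) is a union of \emph{thick} and \emph{thin} surfaces that cuts $(S^3,K)$ into bodies. Each thick surface is $\del_+$ of one \emph{lower} and one \emph{upper} body. Each thin surface lies in $\del_-$ of one lower and one upper body. The dual graph is a tree. Arcs and core loops are called lower or upper according to their body. The \emph{genus} is
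\[
g(\HH)=\sum_{H\text{ thick}}g(H)-\sum_{F\text{ thin}}g(F).
\]

For a knot in $S^3$, the moves of \cite{TT1} have the following effects.
\begin{enumerate}
\item[(M1)] \emph{Destabilization}, of any kind. The genus drops by one. At most one short subarc of $K$, or a core loop, passes to the other side of a thick surface.
\item[(M2)] \emph{Unperturbing, or undoing a removable arc.} A bridge arc is isotoped across its thick surface.
\item[(M3)] \emph{Consolidation.} A thick and a thin surface that cobound a product with vertical arcs are deleted.
\item[(M4)] \emph{Untelescoping.} Disjoint disks $D_-$, $D_+$ in the lower and upper bodies of $H$ are given, each meeting $K$ at most once. Then $H$ is replaced by $H_1,F,H_2$, in this order. The thick surfaces $H_1$ and $H_2$ come from compressing along $D_-$ and $D_+$ respectively, and the thin surface $F$ from compressing along both. These may be disconnected.
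\end{enumerate}
The moves (M2)--(M4) preserve the genus.

\begin{thm}[{\cite[Main Theorem]{TT1}}]\label{thm:TT}
Finitely many moves turn any decomposition into a \emph{locally thin} one, to which no further thinning applies. In a locally thin decomposition:
\begin{enumerate}
\item any two c-disks in the two bodies of a thick surface intersect;
\item no consolidation is possible;
\item the thin surfaces are c-essential;
\item if $K$ is composite, some thin surface is a sphere splitting $K$ into two non-trivial summands.
\end{enumerate}
\end{thm}

For prime $K$ we use three standard consequences of innermost disk arguments.
\begin{enumerate}
\item[(S1)] Let $D$ be a disk transverse to $S$ that meets $K$ at most once, with $\del D$ essential in $S$. Then some curve of $D\cap S$ bounds a c-disk for $S$.
\item[(S2)] A c-essential surface that meets $S$ only in curves inessential in both can be isotoped off $S$.
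\item[(S3)] A connected c-essential surface in a body, or in two bodies glued along a common connected $\del_-$, is parallel to a component of $\del_-$.
\end{enumerate}

The \emph{drop} of a body $C$ is $g(\del_+C)$ minus the total genus of $\del_-C$. The drops of the lower bodies sum to $g(\HH)$, and so do those of the upper bodies. The ghost arcs of $C$ form a graph on the components of $\del_-C$, whose first Betti number is at most the drop.

Let $x(C)$ be the number of empty 1-handles minus the number of empty 0-handles. Then $2x(C)=\chi(\del_-C\setminus K)-\chi(\del_+C\setminus K)$, and $x(C)\ge0$ unless $C$ is a ball disjoint from $K$. Let $x(\HH)$ be the sum of $x(C)$ over the lower bodies, or equivalently over the upper bodies. Let $y(\HH)$ be the number of lower ghost arcs minus the number of lower bridge arcs. Counting handles gives
\begin{equation}\label{eq:xy}
x(\HH)+y(\HH)=g(\HH)-1 .
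\end{equation}

\begin{lem}\label{lem:ghost}
The number of ghost arcs is at most $2g(\HH)$ plus the number of bodies that are balls.
\end{lem}

\begin{proof}
A body with $\del_-C\neq\emptyset$ has at most $\mathrm{drop}(C)+|\del_-C|-1$ ghost arcs. There is one more thick surface than there are thin ones. So the sum of $|\del_-C|-1$ over these lower bodies is less than the number of lower handlebodies. A handlebody other than a ball has positive drop. Hence the number of lower ghost arcs is at most $g(\HH)$ plus the number of lower balls. The same holds for upper ghost arcs.
\end{proof}

\subsection{Distance}

For a thick surface $H$, let $\DD_-$ and $\DD_+$ be the sets of curves that bound c-disks in its lower and upper body. The \emph{distance} of $H$ is the distance between $\DD_-$ and $\DD_+$ in the curve complex of $H\setminus K$.

\begin{thm}\label{thm:high}
\begin{enumerate}
\item {\rm\cite{MMS}} There are knots in $S^3$ whose exteriors have genus two Heegaard splittings of arbitrarily large distance.
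\item {\rm\cite[Theorem 1]{IS}} Given $b\ge1$ and a Heegaard surface of positive genus in a closed orientable 3-manifold, there are knots in $b$-bridge position with respect to it, of arbitrarily large distance.
\end{enumerate}
\end{thm}

In (2) the distance is measured with disks disjoint from the knot. Every c-disk of a trivial tangle is disjoint from such a disk (see \cite{BS}), so the two distances differ by at most $2$.

\subsection{Plans}\label{sub:plans}

Let $P$ be an oriented sphere with $n$ holes, whose oriented boundary is identified with $K_1\sqcup\dots\sqcup K_n$. Functions on $P$ are piecewise linear and non-constant on each edge of some triangulation. We smooth them when convenient, without changing their local extrema.

A \emph{plan} consists of a decomposition $\HH_i$ of each $K_i$, a \emph{height} $\tau(S)\in\mathbb R$ for each component $S$ of each $\HH_i$, and a function $h$ on $P$. We require that $h=\tau(S)$ on $K_i\cap S$. For each thick surface $H$ we also require:
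\begin{itemize}
\item the thin surfaces of its lower body have height less than $\tau(H)$, and $h<\tau(H)$ inside the arcs and loops of that body;
\item the reverse inequalities hold for its upper body.
\end{itemize}
A local maximum of $h$ inside a lower arc or loop is \emph{free}, and so is a local minimum inside an upper one. All other local extrema of $h$ are \emph{paid}. If $p$ is their number, the \emph{cost} of the plan is
\[
\sum_i g(\HH_i)+\max\{p,1\}.
\]

Let $\alpha\subset\del P$ be an arc or a circle. Let $h'$ be a function on $\alpha$ that equals $h$ on $\del\alpha$ and exceeds $h$ elsewhere. To \emph{raise} $h$ to $h'$ is to attach $\{(a,z):h(a)\le z\le h'(a)\}$ to $P$ along $\alpha$, with the function $z$ on it. Local maxima inside $\alpha$ disappear, and the only new local extrema are the local maxima of $h'$ inside $\alpha$. \emph{Lowering} is symmetric. Thus raising on a lower arc, staying below $\tau(H)$, does not increase the cost.

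By raising and lowering we can make any plan \emph{normal}, which means the following. The function $h|_{\del P}$ is monotone on vertical arcs, has one extremum on each ghost or bridge arc, and has two on each core loop. At these extrema $h$ decreases into $P$ on lower arcs and loops, and increases into $P$ on upper ones.

The local extrema of $h$ in a normal plan are its \emph{vertices}. They are the paid extrema, which are interior, and one point on each ghost arc or core loop. The other extrema of $h|_{\del P}$ are the \emph{feet}, one on each bridge arc or core loop. Take a generic gradient-like vector field tangent to $\del P$. From each foot one trajectory runs through the interior of $P$ to a vertex. We call it a \emph{leg}. Legs of upper bridge arcs ascend, those of lower bridge arcs descend, and distinct legs meet only at vertices.

Conversely, a function given on a graph in $P$ containing $\del P$ extends to $P$ with no new local extrema. Indeed, add monotone arcs until all regions are disks, and cone each disk to a point of intermediate height. So to construct a plan it suffices to draw its legs.

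\section{The proof}

We prove Theorems \ref{thm:formula} and \ref{thm:error} first. Theorem \ref{thm:main} then needs two propositions and two lemmas.

\subsection{The tunnel number of a connected sum}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Put $K=K_1\#\cdots\#K_n$. We first show that every plan costs at least $t(K)+2$. Assume the plan is normal. Adding a paid extremum if $p=0$, and turning the plan upside down if necessary, we may assume that there is a paid minimum.

Handle structures on the bodies give a Morse function $f_i$ on the $i$-th copy of $S^3$, equal to $\tau(S)$ on each $S\subset\HH_i$. Put the critical values in the bodies of $H$ close to $\tau(H)$. The critical points of $f_i|_{K_i}$ are the centers of the non-empty handles. There $f_i$ increases away from $K_i$ in a lower body, and decreases in an upper body. After raising and lowering we have $h=f_i$ on $K_i$.

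Glue the exteriors of the $K_i$ to $P\times S^1$, matching meridians with fibers. The normal derivatives agree in sign along the critical meridians. So the $f_i$ and $h$ combine to a function with no critical points near the gluing tori. Its critical set consists of the centers of the empty handles and the fibers over the critical points of $h$. Remove a neighborhood of the fiber over a paid minimum. What remains is the exterior of $K$.

Perturb each remaining critical fiber of index $j$ to two points of indices $j$ and $j+1$. If $h$ has $\sigma$ saddles, then the 1-handles outnumber the 0-handles by $\sum x(\HH_i)+\sigma$, and this bounds $t(K)$. Computing $\chi(P)$ from the superlevel sets of $h$ gives $2-n=p-\sigma+\sum y(\HH_i)$. With (\ref{eq:xy}) we get
\begin{equation}\label{eq:count}
t(K)\le\sum x(\HH_i)+\sigma=\sum g(\HH_i)+p-2 .
\end{equation}

For the converse, start with a minimal genus Heegaard surface of the exterior of $K$. It is a decomposition in which $K$ is a lower core loop. Take for $P$ a disk with one interior minimum. This is a plan for the single knot $K$, of cost $t(K)+2$. We check that each move can be performed on a normal plan without increasing the cost. In each case we treat one of two symmetric possibilities.

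(M1) If a lower subarc or loop becomes upper, raise $h$ on it above $\tau(H)$, with a single maximum. This adds one paid extremum, and the genus drops by one.

(M2) If an upper bridge arc is pushed down, lower $h$ on a slightly larger arc to a function below $\tau(H)$ with no interior minimum. No extremum is created.

(M3) Leave $h$ unchanged. The only arcs that change from upper to lower are vertical arcs of the product. They carry no extrema, and $h$ is below the required height on them.

(M4) Give $H_1,F,H_2$ the heights $\tau(H)-\epsilon$, $\tau(H)$, $\tau(H)+\epsilon$, with $\epsilon$ small. Near $K\cap H$ the function is monotone on $\del P$ and needs no change. If $D_-$ meets $K$, raise $h$ near that point to a spike of height $\tau(H)+\epsilon/2$. Its top is a free maximum on the new lower ghost arc of $H_2$. Treat $D_+$ symmetrically.

So we can make the decompositions locally thin. Suppose that one of the knots is composite. By Theorem \ref{thm:TT} a thin sphere $S$ splits it. Cutting along $S$ and capping with trivial ball pairs gives decompositions of the two summands, and their genera add up to the old genus.

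Near the two points of the knot on $S$, take arcs of $\del P$ that $h$ maps monotonically onto $I=[\tau(S)-\epsilon,\tau(S)+\epsilon]$. Join them across the hole by a band $[0,1]\times I$, on which $h$ is the second coordinate, slightly perturbed. The hole splits in two. The bottom of the band lies in an upper arc of one summand, and the top lies in a lower arc of the other. So any new extrema are free, and we have a plan for one more knot at no greater cost.

We repeat this until all the knots are prime and all the decompositions are locally thin. By uniqueness of prime factorization the knots are $K_1,\dots,K_n$.
\end{proof}

\subsection{The error term}

The next lemma lets us delete a summand from a plan. It is in the spirit of Schirmer's inequality $t(K_1\#K_2)\ge t(K_1)$ \cite{Sc}.

\begin{lem}\label{lem:fill}
In a normal plan, $h|_{K_i}$ extends over a disk so that at most $g(\HH_i)+2$ local extrema of the extension are not feet of bridge arcs.
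\end{lem}

\begin{proof}
This is clear for a core loop. Otherwise fix a body $C_0$ that meets $K_i$. For each component $S$ of $\HH_i$, consider the arcs of $K_i\setminus S$ on the side of $S$ away from $C_0$. Join the ends of each by a chord at height $\tau(S)$. These arcs are nested or disjoint, so the chords can be drawn disjointly.

Each region of the disk is bounded by chords and by arcs of a single body $C$. Say $C$ is lower. Cone the region to a point of height just below $\tau(\del_+C)$, and perturb slightly. Apart from feet, the only possible extremum is the cone point. It is one only if the region has no chord on $\del_+C$. In that case the boundary of the region is a closed walk of ghost arcs. Different regions give edge-disjoint walks, so $C$ has at most $\mathrm{drop}(C)$ such regions.

If $C\ne C_0$, every region of $C$ has a chord on the component $F_C$ of $\del C$ facing $C_0$. So $C$ contributes only if $F_C$ is thin, and then it contributes at most $g(\del_+C)-g(F_C)$. These numbers and $g(\del_+C_0)$ sum to $g(\HH_i)$.
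\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:error}]
The left inequality is (\ref{eq:inf}). For the right one it suffices to show that
\begin{equation}\label{eq:super}
2t(nK)\le t(2nK)+O(\sqrt n),
\end{equation}
and then to apply this to $n,2n,4n,\dots$ We may assume that $K$ is non-trivial.

Take a normal, locally thin plan of least cost for the prime factors of $2nK$. By (\ref{eq:count}), the numbers $p$, $\sum g(\HH_i)$ and $\sum x(\HH_i)$ are $O(n)$. The factors are prime and the thin surfaces are essential, so each thick sphere meets the knot at least four times. Hence each body that is a ball has $x(C)\ge1$. By Lemma \ref{lem:ghost} and (\ref{eq:xy}) there are $O(n)$ ghost arcs and bridge arcs.

Fill the holes as in Lemma \ref{lem:fill}, and call the extrema counted there \emph{exceptional}. Draw $\del P$, the legs in $P$, and the analogous legs from the ghost arcs into the filling disks. This is a planar graph with $O(n)$ nodes. Mark one node on each hole, colored by the corresponding factor of $K$, so that each color occurs $2n$ times.

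Recursive use of the planar separator theorem \cite{LT} orders the nodes so that the edges leaving any initial segment are covered by $O(\sqrt n)$ nodes. By necklace splitting \cite{GW}, a bounded number of cuts of this order halves every color at once. (This combination is standard; compare \cite{BL}.) So the nodes fall into two sides, each with $n$ marked nodes of each color, and a set $Z$ of $O(\sqrt n)$ nodes meets all edges between the sides.

Discard the holes that meet $Z$. Every other hole belongs to one side. From each foot of such a hole follow legs, passing through discarded holes. Stop on reaching $Z$, a paid or exceptional extremum, or a vertex of a hole that was not discarded. The path cannot change sides before it reaches $Z$.

These paths give a plan for the remaining holes of each side. Their paid extrema are nodes of $Z$, old paid extrema, and exceptional extrema of discarded holes. Only nodes of $Z$ can serve both sides. By Lemma \ref{lem:fill}, the two costs add up to at most the old cost plus $4|Z|+2$. Each side lacks at most $|Z|$ prime factors of $nK$. Now Theorem \ref{thm:formula} and (\ref{eq:sub}) give (\ref{eq:super}).
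\end{proof}

\subsection{Knots that behave like polygons}

A \emph{polygon} is a cyclic sequence of \emph{blocks} $\beta$, each with a positive integer \emph{length} $a_\beta$, together with a linear order on the blocks, called the \emph{time order}.

\begin{pro}\label{pro:polygon}
For every polygon with $r$ blocks there is an integer $G\ge1$ such that, for every $B\ge1$, some prime knot $J$ has the following properties.
\begin{enumerate}
\item $J$ has a decomposition of genus $2G$ without bridge arcs, in which each block $\beta$ corresponds to $2a_\beta$ consecutive ghost arcs, in the given cyclic order. For any numbers $t_\beta$ that increase in the time order, the heights can be chosen so that the vertices of $\beta$ are alternately minima below $t_\beta$ and maxima above $t_\beta$.
\item A locally thin decomposition of $J$ of genus $2G+e$ with $s$ bridge arcs has at most $4G+2e+s/B$ ghost arcs and core loops.
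\item If moreover $e<G$ and $s\le B$, then $e\ge0$. In this case the blocks correspond to disjoint subarcs of $J$ in the given cyclic order, with the following properties in any normal plan. The block $\beta$ contains at most $2a_\beta$ vertices. At most $2r+4+2e$ vertices of $J$ lie in no block. The values of $h$ at the vertices of $\beta$ lie in an interval $I_\beta$, and these intervals are pairwise disjoint.
\end{enumerate}
\end{pro}

\begin{proof}
\step{The chambers.}
Put $\ell=r+2$, $\mu=r+\sum a_\beta$ and $G=\ell\mu+4$. Take $\ell$ parallel Heegaard surfaces of genus $G$ in $S^3$. Stabilize each of them $\mu$ times in its own small ball, obtaining disjoint surfaces $F_1,\dots,F_\ell$. In a ball below $F_1$ embed a knot exterior $L$ from Theorem \ref{thm:high}(1), and put $F_0=\del L$. Embed another such exterior $L'$ above $F_\ell$, and put $F_{\ell+1}=\del L'$. The $F_j$ cut $S^3$ into \emph{chambers} $L,W_0,\dots,W_\ell,L'$, where $\del W_j=F_j\cup F_{j+1}$. No two of the $F_j$ cobound a product.

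The chambers $W_0$ and $W_\ell$ are connected sums of a solid torus and a handlebody of genus $G+\mu$. Each other $W_j$ is a thickened surface of genus $G$ with $\mu$ 1-handles on each side. So $W_j$ has a Heegaard surface separating its boundary components, of genus $G+\mu+1$ or $G+2\mu$ respectively. The rank of $H_1(W_j,F_j)$ shows that no such surface has smaller genus. A Heegaard surface that does not separate the boundary components has genus at least $g(F_j)+g(F_{j+1})$, which is $G+\mu+1$ or $2G+2\mu$.

Take as thick surfaces these Heegaard surfaces and the genus two surfaces of $L$ and $L'$. Take the $F_j$ as thin surfaces. The resulting system $\mathcal S$ has genus $G+\ell\mu+4=2G$.

\step{The knot.}
Number the blocks $2,\dots,\ell-1$ in time order. Define a function on a circle by listing its extreme values. The block $\beta$ with number $j$ contributes $a_\beta$ pairs $j-\frac13,\,j+\frac13$. After each block insert the pair $2-\frac13,\,\ell-1+\frac13$, except that after one block we insert $-\frac13,\,\ell+1+\frac13$ instead.

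Let $J$ cross $F_j$ where this function equals $j$. Realize each extremum by the core of a 1-handle in the adjacent body, and the rest of $J$ by vertical arcs. There are enough 1-handles by the choice of $\mu$. Then $\mathcal S$ satisfies (1): give $F_j$ the height $t_\beta$.

Let $d$ be large in terms of $G$ and $B$. We arrange that every thick surface has distance at least $d$. In $L$ and $L'$ this holds by their choice.

Let $H$ be the thick surface of $W_j$, and let $|H\cap J|=2b\ge2$. Cap both boundary components of $W_j$ with handlebodies containing trivial arcs. Choose these arcs so that each side of $H$ becomes a trivial $b$-string tangle and the union is a knot. Any two trivial $b$-string tangles in a handlebody are ambient isotopic, by an isotopy realizing any bijection of endpoints that respects the pairing. So by Theorem \ref{thm:high}(2) we obtain large distance by regluing along $H$. The regluing map fixes each point of $H\cap J$, and is isotopic to the identity when these points are forgotten. This changes $J$, but not the chambers or the pattern of arcs. The c-disks of the two bodies are c-disks of the tangles, so $H$ has distance at least $d$.

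No move applies to $\mathcal S$, so it is locally thin. By Theorem \ref{thm:TT} the $F_j$ are c-essential and $J$ is prime. Call a closed surface $Q$ \emph{simple} if every collection of disjoint, non-parallel essential curves in $Q\setminus J$ has fewer than $d-5$ members.

\step{Claim 1.} \emph{If $Q$ is simple and in general position, then in each chamber some parallel copy of the thick surface meets $Q$ only in curves inessential in that copy.}

Sweep out the chamber by copies $H_u$, $0<u<1$, with $J$ vertical between the two spines. Let $\EE_u$ be the set of curves of $Q\cap H_u$ that are essential in $H_u$. Suppose that $\EE_u\ne\emptyset$ for all regular $u$. Curves just before and just after a critical level are disjoint when viewed in $H$.

Call $u$ \emph{low} or \emph{high} if some curve of $\EE_u$ is within distance $1$ of $\DD_-$ or $\DD_+$ respectively. Values near $0$ are low and values near $1$ are high. Choose $a$ just after the last low value, and $b$ just before the next high value. For $u\in[a,b]$ the curves of $\EE_u$ are essential in $Q$. This follows from (S1), because the boundary of the chamber has no c-disks.

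These curves span a connected subgraph of the curve complex. The curves of $\EE_a$ are within $2$ of $\DD_-$, and those of $\EE_b$ are within $2$ of $\DD_+$. So we can pick curves at distances $3,4,\dots,d-3$ from $\DD_-$. Since $Q$ is simple, two of them cobound an annulus in $Q\setminus J$.

A curve in which this annulus meets $H_a\cup H_b$, and which is trivial in the annulus, is trivial in $(H_a\cup H_b)\setminus J$ as well. Following the annulus, we see that the first of the two curves is homotopic in $H\setminus J$ either to the second or to a curve of $\EE_a\cup\EE_b$. Both contradict the distances from $\DD_-$.

\step{Claim 2.} \emph{A simple c-essential surface is isotopic to a union of parallel copies of the $F_j$.}

By Claim 1, (S1) and (S2), it can be isotoped off the thick surfaces of $\mathcal S$. Now apply (S3).

\step{Claim 3.} \emph{If a locally thin decomposition $\HH$ is simple, then every $F_j$ occurs among its thin surfaces.}

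Position the thin surfaces as in Claim 2, and suppose that $F_j$ is missing. Let $W,W'$ be the two chambers adjacent to $F_j$, slightly shrunk. They lie in one component of the complement of the thin surfaces. Sweep out that component by copies $Q_u$ of its thick surface.

Suppose that for every regular $u$, both $Q_u\cap W$ and $Q_u\cap W'$ contain boundaries of c-disks for $Q_u$. By Theorem \ref{thm:TT}(1), all these disks lie on one side of $Q_u$. At a critical level only one of the two intersections changes, so this side is independent of $u$. But it is the lower side near one spine and the upper side near the other, a contradiction.

So for some $Q=Q_u$, one of the two chambers, say $W$, contains no such boundary. By (S1), a curve of $Q$ bounding a disk in $W$ that meets $J$ at most once is inessential in $Q$. Take the surface in $W$ given by Claim 1. Compress it to a copy of $F_j$ along c-disks whose boundaries miss $Q$. This copy meets $Q$ only in curves inessential in both. By (S2) and (S3), $F_j$ is parallel to a thin surface of $\HH$, a contradiction.

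\step{Proof of (2).}
Suppose that some body is a ball with at most $B$ bridge arcs, and let $C$ be the body on the other side. If $\del_-C\neq\emptyset$, then $x(C)\ge0$ shows that its components are essential spheres meeting $J$ at most $2B$ times. Claim 2 excludes this, and Claim 3 excludes $\del_-C=\emptyset$. So there are at most $s/B$ balls, and Lemma \ref{lem:ghost} applies. If $J$ is a core loop, the genus is positive and (2) is clear.

\step{Proof of (3).}
Put $g=2G+e<3G$. Every component of $\HH$ has genus at most $g$. The number of times it meets $J$ is at most the number of ghost and bridge arcs. By Theorem \ref{thm:TT}(2), each lower body has positive drop, a bridge arc, or disconnected $\del_-$. Those of the last kind are fewer than the lower handlebodies, so there are at most $2(g+s)$ thick surfaces. Thus $\HH$ is simple if $d$ is large.

By Claims 2 and 3, the thin surfaces cut $S^3$ into the chambers and some products $F_j\times I$, each containing one thick surface. Call such a piece \emph{folded} if it has two boundary components on the same side of its thick surface. By the genus bounds above, each piece makes a non-negative contribution to $e$. A folded $F_j\times I$ contributes at least $g(F_j)$, and a folded $W_j$ with $0<j<\ell$ contributes at least $G$. Hence $e\ge0$, no piece from $F_1$ to $F_\ell$ is folded, and at most $e$ thickened tori are folded.

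The heights are therefore monotone from $F_1$ to $F_\ell$. In a piece that is not folded, a ghost arc has both ends on one boundary component, so it is a ghost arc of $\mathcal S$. Folded pieces contain at most $4+2e$ ghost arcs, and $\mathcal S$ has $2r$ ghost arcs outside the blocks. For the block $\beta$ with number $j$, let $I_\beta$ be the open interval between the heights of the thick surfaces in $W_{j-1}$ and $W_j$. This gives (3).
\end{proof}

\subsection{Tiles}

A \emph{tile} is a unit square with colored sides. It is determined by its colors and is never rotated. Horizontal and vertical sides use different colors. A \emph{patch} is a finite collection of copies of tiles, called \emph{squares}, with some pairs of opposite sides of equal color glued by translations. We require every component of the resulting surface to have genus zero. Sides that are not glued are \emph{loose}.

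\begin{pro}\label{pro:tiles}
Let $\rho\in[0,1)$ be computable in polynomial time. There are an integer $C$ and a finite set of tiles, two of them called \emph{leaves} and some others called \emph{marked}, with the following properties.
\begin{enumerate}
\item A patch with $m$ leaves and $\Phi$ loose sides has at least $\rho m-C\Phi$ marked squares whose east and north sides are glued to different squares.
\item For each even $m$ some patch in the square grid has $m/2$ leaves of each kind, at most $Cm$ squares, at most $\rho m$ marked squares, and at most $C\sqrt m$ loose sides. No marked square in it has a loose side.
\end{enumerate}
\end{pro}

\begin{proof}
Compute integers $b_j\in[2^j\rho-2,\,2^j\rho]$. Put $a_0=0$, $a_j=\max\{2a_{j-1},b_j\}$ and $d_j=a_j-2a_{j-1}$. Then $0\le d_j\le4$, $\rho=\sum_{j\ge1}d_j2^{-j}$, and $d_j$ is computable in time polynomial in $j$.

Colors are \emph{inner} or \emph{outer}. An outer color is blank or carries an arrow across the side. A \emph{port} of length $j$ is a row of $j$ sides with equal arrows, whose first and last sides are labelled as such. There is an all-blank tile. The two leaves are blank except for an outgoing port of length $1$, on the east or the west side. We regard them as boxes of level $0$.

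The other tiles form \emph{boxes}, which are rectangles with outer colors exactly on the boundary. We choose the tiles so that the following hold.
\begin{enumerate}
\item[(a)] Every box has a \emph{level} $j\ge1$. Its boundary is blank except for an incoming port of length $j$ on each of two opposite \emph{ends}, and an outgoing port of length $j+1$ on a third side. It has exactly $d_j$ marked squares, all interior.
\item[(b)] There is an increasing polynomial $w$ with even values such that every rectangle with even sides of length at least $w(j)$ can be tiled as a box of level $j$. The outgoing port can be put on any side, and the ports can be made to start at the midpoints of the sides.
\end{enumerate}
This is the standard simulation of a Turing machine by tiles \cite{Be,Ro}. An inner color records the direction of the box and which of its borders the side touches. A finite automaton along each border checks that it carries exactly the required port. The input is copied from one end to the other. It is also reflected along a diagonal, and lengthened by one, to give the output. A further layer runs a machine on the input, with time running from one end to the other. The machine must halt inside the box, and it enters a distinguished state $d_j$ times. The tiles at which it does so are marked.

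For (2) we use the H-tree layout of a binary tree. We build a rectangle $R_j$ with $2^j$ leaves and a central box of level $j$. A blank corridor of width $w(j+1)$ leads from the outgoing port of this box to $\del R_j$. The rectangle $R_1$ contains one box and two leaves. To form $R_j$, place two copies of $R_{j-1}$ with their corridors facing each other across a blank gap of width $w(j+1)$. Join their central boxes by a box of level $j$ and width $w(j)$.

Since $\sum w(j)2^{-j/2}<\infty$, the sides of $R_j$ are $O(2^{j/2})$. It has $\sum_{i\le j}d_i2^{j-i}\le\rho2^j$ marked squares. Take one $R_j$ for each non-zero binary digit of $m$, omitting the squares that face its last outgoing port. This proves (2).

For (1), call a corner point of the patch \emph{singular} if it lies on the boundary or has angle greater than $2\pi$. Interior angles are multiples of $2\pi$. There are $\Phi$ boundary corner points, and $\chi\ge-\Phi$ because the genus is zero. By Gauss--Bonnet,
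\[
\sum_{\text{interior}}(\text{angle}-2\pi)+\sum_{\text{boundary}}\text{angle}=\pi\Phi-2\pi\chi\le3\pi\Phi .
\]
So at most $12\Phi$ squares touch a singular point. Call these squares \emph{bad}. Boxes in the patch are embedded and pairwise disjoint, since a square determines its box and its position by walking across inner sides.

Call a box \emph{stranded} if its outgoing port is not glued to an incoming port of a box. Given a box, consider the first side of its outgoing port. If this side is loose, the box contains a bad square. Otherwise start at the square facing it. Walk across inner sides in both directions parallel to the port. From each square reached, walk across inner sides away from the port.

These walks terminate, because the gluings are injective and the automaton and the borders prevent a return to the start. If they meet no bad square, they sweep out a box glued to the whole port. A bad square that is met determines the original box, once the direction of the port is known: walk back to the border, and then along it to the unique first side of a port. Hence at most $60\Phi$ boxes are stranded.

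Let $N_j$ and $D_j$ count the boxes and the stranded boxes of level $j$. Then $N_0=m$ and $2N_{j+1}\ge N_j-D_j$. So $N_j\ge2^{-j}m-\sum_{i<j}2^{i-j}D_i$, and
\[
\sum_j d_jN_j\ge\rho m-4\sum_iD_i\ge\rho m-240\Phi .\qedhere
\]
\end{proof}

\subsection{The knot}

Write $\xi=\rho-k$, where $0\le\rho<1$ and $k\ge0$ is an integer. Take the tiles and the constant $C$ of Proposition \ref{pro:tiles}. For each color $\mathsf a$ introduce four \emph{letters} $\mathsf a',\mathsf a'',\bar{\mathsf a}',\bar{\mathsf a}''$, where the bar denotes the inverse. Give all letters distinct rational \emph{sizes} in $[1.15,1.35]$, so that the sizes of inverse letters add up to $5/2$. Choose further constants in the following order.
\begin{itemize}
\item A small $\eta\le1/12$, depending only on the tiles and the sizes, such that $1/\eta$ is an even integer and all letter sizes are multiples of $\eta$.
\item An odd integer $q>2/\eta$ such that $m=q/\eta$ satisfies
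\begin{equation}\label{eq:q}
6+C\sqrt m\le(1-\rho)q .
\end{equation}
\item A large multiple $U$ of $2/\eta$, and then a large $B$.
\end{itemize}
The remaining conditions on $\eta$, $U$ and $B$ appear in the proof of Lemma \ref{lem:lower}.

Every block $\beta$ below has a \emph{size} $|\beta|$, which is a multiple of $\eta/2$, and has length $U|\beta|$. Some blocks are letters. Let $\Delta$ be a large absolute constant. A \emph{reserve} is a string of $\Delta$ groups of blocks, each group containing one block of each \emph{epoch} $-\Delta,\dots,\Delta$. In the time order, blocks that have an epoch come last, in order of epoch.

The \emph{gap} between consecutive letters of a polygon is of one of three kinds. A \emph{hard} gap is empty. A \emph{soft} gap holds a reserve of \emph{short} blocks, of size $1-\eta$. An \emph{ordinary} gap holds a reserve of blocks of size $1$. Gaps and reserves are ordinary unless stated otherwise. Here is our list of polygons.
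\begin{enumerate}
\item \emph{Tile polygons.} A tile with east, north, west and south colors $\mathsf e,\mathsf n,\mathsf w,\mathsf s$ gives the cyclic word
\[
\mathsf e'\mathsf e''\,\mathsf n'\mathsf n''\,\bar{\mathsf w}''\bar{\mathsf w}'\,\bar{\mathsf s}''\bar{\mathsf s}' .
\]
The gap in the middle of each side is hard. The northeast gap is soft if the tile is marked. The time order is west, south, east, north, with $'$ before $''$. Take $m/2$ copies for each leaf and $Cm$ copies for each other tile.
\item \emph{Mirrors and caps.} For each tile polygon that is not a leaf, take a \emph{mirror} with the inverse cyclic word. Its gaps at the northeast, northwest and southeast corners of the tile are hard. Take also three \emph{caps}, whose words are the two-letter subwords of the tile polygon at these corners. Time orders are inherited from the tile polygon.
\item \emph{Plugs.} For each occurrence of a letter in (1) and (2), take a polygon whose word is the inverse letter.
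\item One \emph{special polygon}. It has a left and a right side, separated by two reserves. Each side consists of $mk$ \emph{special} blocks of size $1+\eta/2$. The time order runs up the left side and then up the right side.
\item $m(1+k/\eta)$ \emph{long fillers}. Each consists of a reserve and one \emph{long} block, of size $1+\eta$ and epoch $0$.
\item \emph{Plain fillers}, each consisting of a reserve. Take enough of them for Lemma \ref{lem:upper}, and so that $q$ divides the total number $N$ of polygons.
\end{enumerate}
Let $2M$ be the number of letter blocks in the list. Define the integer
\[
c=2N/q+1+k/\eta+k .
\]
Write $z^+=\max\{z,0\}$. Summing over all blocks in the list gives
\begin{equation}\label{eq:c}
2N+\sum_\beta(|\beta|-1)^+=cq+M/2 .
\end{equation}

Let $K$ be the connected sum of the following knots:
\begin{itemize}
\item one knot from Proposition \ref{pro:polygon} for each polygon in the list;
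\item $M$ \emph{small} torus knots, of size $5/2$;
\item $c$ \emph{large} torus knots, of size $q+2$.
\end{itemize}
Here a torus knot $S$ of size $|S|$ has type $(U|S|,U|S|+1)$, so its bridge number is $U|S|$. In a plan, a torus knot with a decomposition of genus zero is a \emph{star}. Let $g_0$ be the sum of the numbers $2G$ over the list.

\begin{lem}\label{lem:upper}
We have $t(K)\le g_0+k$ and $t(nK)\le n(g_0+\rho)+O(\sqrt n)$.
\end{lem}

\begin{proof}
We build a plane graph without loops whose nodes are the $nN$ polygons of $nK$. Call a face \emph{full} if its angles are at distinct polygons and one block can be chosen at each angle, with total size at least $q+2$.

\step{Step 1.}
Take the patch of Proposition \ref{pro:tiles}(2) with $nm$ leaves. Put a tile polygon on each square, and pair the letters of glued sides. Pair each unused tile polygon with a mirror along all eight letters. Pair each remaining mirror with its three caps. Pair all other letters with their plugs, and the remaining plugs with each other. Draw an edge for each pair of letters.

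Give these edges heights that respect the time orders. In the patch, use $4(i+j)$ and $4(i+j)+1$ on the east side of the square $(i,j)$, and the next two integers on its north side. The other components present no difficulty.

\step{Step 2.}
Arrange the $n$ special polygons in a row. Join consecutive ones by $mk+1$ parallel paths, each through $(q-1)/2$ fillers. Let each of the $(n-1)mk$ faces between the paths contain two special blocks and $1/\eta-1$ long blocks. These faces have $q+1$ angles and are full.

\step{Step 3.}
On each loose side of the patch, join the two plugs by an edge. This encloses the hard gap in a triangle. For each marked square, join its east and north neighbors by a path through $q-1$ fillers, one of them long. This encloses the soft gap in a full face with $q+2$ angles. All other hard and soft gaps lie in bigons.

\step{Step 4.}
Leave alone the faces made in Steps 2 and 3, and the bigons containing hard or soft gaps. Every component has some other face. For a tile polygon paired with a mirror, it is the southwest one. Make these faces outermost, and join the components by a path of edges.

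Cut each remaining face that is not a bigon into faces with at most six angles. Do this by parallel paths through one filler each, using each angle at most once. In each resulting face put a central filler, and join it to every angle by a path through $(q-1)/2$ fillers. The new faces have $q+2$ angles and are full.

So far we have used at most a constant times $n$ plain fillers. The constant does not depend on the number supplied, so we may assume that there are enough.

\step{Step 5.}
We use up the fillers. Double an edge between two fillers, and insert between the copies a path through $q-1$ fillers, of which $2/\eta$ are long, half facing each way. This makes two full faces with $q+1$ angles. Repeat, always on a middle edge of the previous path, until fewer than $2/\eta$ long fillers remain. Treat those as plain. Continue with paths through $q$ fillers, each making two full faces with $q+2$ angles.

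Finally $v<q$ fillers remain. By a path through them, divide one face from Step 4 into faces with $q+2$ and $2v+2$ angles. The second is full if $2v\ge q$.

\step{The count.}
Let $T$ be the number of full faces, and $T'$ the number of those with $q+1$ angles. Step 3 used at most $\rho nm$ long fillers, so
\begin{align*}
T'&\ge(n-1)mk+\eta\big[nm(1+k/\eta)-(n-1)mk(1/\eta-1)-\rho nm\big]-2\\
&=q\big[n(1+k/\eta)+(n-1)k-\rho n\big]-2 .
\end{align*}
Sum the number of angles minus two over all faces. Euler's formula gives $2nN-4=qT-T'+\Phi+v'$, where $\Phi\le C\sqrt{nm}$ counts the triangles and $0\le v'<q$. Therefore
\begin{equation}\label{eq:T}
T>(c-\rho)n-k-1-(6+C\sqrt{nm})/q .
\end{equation}
Also $T\le cn$, since $T'\le qn(1+k/\eta+k)$.

\step{The plan.}
Put a small star on each edge of Step 1 and a large star in each full face, all in minimal bridge position. Give the large stars distinct heights above those of the small ones. Begin with the stars of Step 2, ordered along the row and then from bottom to top.

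Apart from letters and special blocks, each polygon meets a bounded number of stars. We take $\Delta$ to be such a bound. Within a reserve let successive stars use successive groups, and choose the epochs in the order of the heights of the stars. Then at every polygon the heights respect the time order.

Use the decompositions of Proposition \ref{pro:polygon}(1). Draw the $2U|S|$ legs of each star $S$ to successive vertices of its blocks. Put each of the other $cn-T$ large knots in genus one, 1-bridge position, and insert its hole in the middle of a leg. There are no paid extrema, so the cost is $n(g_0+c)-T+1$.

By Theorem \ref{thm:formula}, $t(nK)+1\le n(g_0+c)-T$. With (\ref{eq:T}) this gives the second assertion. For $n=1$, (\ref{eq:q}) and (\ref{eq:T}) give $T\ge c-k-1$, and hence the first.
\end{proof}

\begin{lem}\label{lem:lower}
We have $t(K)\ge g_0+k$ and $t(nK)+1\ge n(g_0+\rho)$.
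\end{lem}

\begin{proof}
Take a normal, locally thin plan of cost $t(nK)+2$. A torus knot has no essential closed or meridional surface, so its decomposition is connected. A star $S$ therefore has at least $2U|S|$ legs, ending alternately above and below its height. Any other torus knot has no vertex, unless it is a core loop. In that case it has one vertex and genus at least two.

Call a polygon \emph{tame} if Proposition \ref{pro:polygon}(3) applies to its decomposition, and \emph{wild} otherwise. Let $T$ be the number of large stars, and $I$ the number of small knots that are not stars. Put
\[
Y=\max\{p,1\}-1+\sum_{\text{polygons}}e+\sum_{\text{small}}g+\sum_{\text{large}}(g-1)^+ ,
\]
where $g$ denotes the genus of a decomposition and $e=g-2G$. Then
\begin{equation}\label{eq:cost}
t(nK)+1=n(g_0+c)-(T-Y).
\end{equation}

\step{Step 1. A plane graph.}
Let $r$ be the largest number of blocks in a polygon of the list. It does not depend on $U$. A tame polygon \emph{owns} the vertices in its blocks and as many as possible of its other vertices, up to $2r+4$. All remaining vertices of the plan are \emph{extra}. Let $X$ be their number.

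The white nodes of a graph $\Gamma$ are the tame polygons and the extra vertices. Its black nodes are the stars and the wild polygons. Join a black node to a white node by one edge if one of its legs ends at that extra vertex, or at a vertex owned by that polygon. Also join each wild polygon to its own vertices. Drawing edges along legs and through holes makes $\Gamma$ a simple bipartite plane graph.

Suppose that the height of a star lies in $I_\beta$ and that one of its legs ends in $\beta$. Then we draw the edge along such a leg, and say that the edge \emph{uses} $\beta$. An edge is \emph{clean} if it uses a block that no other edge uses, and \emph{dirty} otherwise. Let $E$, $E_d$ and $E_w$ count all edges, the dirty edges, and the edges at wild polygons. The last are dirty.

Let $F$ be the number of stars, and define $\omega$ by
\begin{equation}\label{eq:euler}
E=2(nN+X+F)-4-\omega .
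\end{equation}
By Euler's formula $\omega=\sum_f(\frac12\mathrm{length}(f)-2\chi(f))$, summed over the faces. So $\omega\ge0$, and at most $6\omega$ angles lie in faces other than quadrilateral disks.

We shall use the following elementary fact twice. A cyclic sequence on $j$ symbols with no pattern $a\dots b\dots a\dots b$ changes symbol at most $2j$ times.

\step{Step 2. The capacity of a block.}
If the edge $\gamma$ of a star uses $\beta$, let $v_\gamma$ be the number of vertices of $\beta$ reached by legs of that star. Otherwise put $v_\gamma=0$. Consider any set of edges that use $\beta$. Join the vertices of $\beta$ to the corresponding stars by legs, and to the center of the polygon. Euler's formula for this bipartite graph gives $\sum(v_\gamma-2)\le2U|\beta|$.

So we can divide $|\beta|$ into non-negative \emph{shares} $a_\gamma\ge(v_\gamma-2)/2U$ among the edges that use $\beta$. Other edges get share $0$. Let $A_S$ be the sum of the shares at the star $S$.

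Consider pairs of consecutive legs of $S$. By planarity and the fact above, at most $2\deg S$ pairs end at different white nodes. No pair ends at a single extra vertex. The legs to a tame polygon reach it in cyclic order. At most one of its blocks has the height of $S$ in its interval, and each other block lies entirely above or entirely below that height. So at most $v_\gamma+3r+4$ pairs end at that polygon, where $\gamma$ is the edge to it. Hence
\[
|S|\le A_S+\epsilon\deg S,\qquad \epsilon=(3r+8)/2U .
\]
Choose $U$ so that $\epsilon(2q+5)<\eta/2$. If $A_S<|S|$, then $S$ has at most $2q+4$ clean edges. If all its edges are clean, then $A_S-|S|$ is a multiple of $\eta/2$. It follows that
\begin{equation}\label{eq:share}
A_S\ge|S|-\tfrac14(\text{the number of dirty edges at }S).
\end{equation}

\step{Step 3. Extra vertices and wild polygons.}
We claim that
\begin{equation}\label{eq:Y}
2X+\tfrac32I-\tfrac12E_w\le qY+2 .
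\end{equation}
Recall that $q>12$. The paid extrema contribute $2p\le q(\max\{p,1\}-1)+2$. A small knot that is not a star contributes at most $7/2\le qg$. A large core loop contributes $2\le q(g-1)$. A tame polygon contributes at most $4e\le qe$.

Now consider a wild polygon with $s$ bridge arcs. Going around it, record its own vertices and the ends of its legs. These are alternately maxima and minima, and the sequence has no pattern $a\dots b\dots a\dots b$. So it contains at least $s/2$ distinct vertices.

Let $V$ bound the number of vertices that a tame polygon can own. It does not depend on $B$. The wild polygon has degree at least $s/2V$. Choose $B\ge16VqG$ for all polygons in the list. By Proposition \ref{pro:polygon}(2), its contribution to the left side of (\ref{eq:Y}) is at most
\[
8G+4e+\frac{2s}B-\frac{s}{4V}\le8G+4e-\frac s{8V}.
\]
This is at most $qe$ if $e\ge G$. It is also at most $qe$ if $s>B$, because $e\ge-2G$. This proves (\ref{eq:Y}).

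\step{Step 4. The main inequality.}
Let $z$ be the number of short blocks that are used, and $u$ the number of special blocks that are not used. At most $E-E_d/2-E_w/2$ blocks are used, and their sizes sum to $\sum_SA_S$. So by (\ref{eq:c}),
\[
\sum_SA_S\le E-\tfrac12E_d-\tfrac12E_w+n(cq+M/2-2N)-\eta z-\tfrac12\eta u .
\]
On the other hand $\sum_S(|S|-2)=qT+\frac12(nM-I)$. Combining these with (\ref{eq:euler}), (\ref{eq:share}) and (\ref{eq:Y}) gives
\begin{equation}\label{eq:key}
q(T-Y)\le cqn-2-\Lambda-\eta z-\tfrac12\eta u,
\end{equation}
where
\[
\Lambda=\omega+I+\tfrac14E_d+\sum_S(A_S-|S|)^+ .
\]

\step{Step 5. One copy.}
Let $n=1$. There is only one special polygon, so each star uses at most one special block. Suppose that a star uses one. If all its edges are clean, then $A_S-|S|$ is an odd multiple of $\eta/2$, and by (\ref{eq:share}) it is at least $\eta/2$. Otherwise the star has a dirty edge. In both cases it contributes at least $\eta/2$ to $\Lambda$.

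There are $2mk$ special blocks, so $\Lambda+\eta u/2\ge\eta mk=qk$. By (\ref{eq:key}), the integer $T-Y$ is at most $c-k-1$. Now (\ref{eq:cost}) gives $t(K)\ge g_0+k$.

\step{Step 6. Many copies.}
In this step the implied constants depend only on the tiles and the sizes of the letters. Call a small knot \emph{exact} if it is a star with exactly two edges, both clean, that use inverse letters. We say that it \emph{pairs} these letters.

A small knot that is not exact contributes a definite amount to $\Lambda$. This is clear if it is not a star, or has a dirty edge. Otherwise $A_S\ge5/2$ by (\ref{eq:share}). With three or more edges, $A_S\ge3-3\eta\ge11/4$. With two edges, both blocks must be letters, and their sizes add up to more than $5/2$. Hence $O(\Lambda)$ letters are unpaired.

Call a hard or soft gap of a polygon $Q$ \emph{open} if its two adjacent letters are paired with letters of two different polygons. Consider the two corresponding edges at $Q$. If they are consecutive, the face between them is not a quadrilateral. If not, an edge between them is dirty or uses a short block of this gap. So there are $O(\Lambda)$ open hard gaps, and at most $z+O(\Lambda)$ open soft gaps.

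Call a polygon \emph{defective} if it has an unpaired letter or an open hard gap. Let $Q$ be a tile polygon that is neither defective nor paired with a defective polygon. All but $O(\Lambda)$ tile polygons are of this kind. Both letters of a side of $Q$ are paired with a single polygon. This cannot be a cap or a plug, so it is a mirror or a tile polygon. In the second case they are paired with an opposite side of the same color.

Suppose that it is a mirror. The three hard gaps of the mirror and the four hard gaps of $Q$ force, one letter after another, all eight letters of the mirror to be paired with $Q$. Here we use that no letter occurs twice in one polygon. Then $Q$ is the tile of that mirror, so it is not a leaf.

Take a square for each tile polygon that is not completely paired with a mirror. Glue two sides when both of their letters are paired with each other. Since $\Gamma$ is planar and all polygons are oriented alike, this is a patch. It contains all $nm$ leaves and has $O(\Lambda)$ loose sides.

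By Proposition \ref{pro:tiles}(1) there are at least $\rho nm-O(\Lambda)$ open soft gaps. Thus $z\ge\rho nm-C'\Lambda$, where $C'$ depends only on the tiles and the sizes of the letters. Choose $\eta\le1/C'$. Then $\Lambda+\eta z\ge\eta\rho nm=\rho qn$. By (\ref{eq:key}) we get $T-Y\le(c-\rho)n$, and (\ref{eq:cost}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:upper} and \ref{lem:lower}, $t(K)=g_0+k$ and $t(nK)/n\to g_0+\rho$. By (\ref{eq:inf}), $gr_t(K)=\rho-k=\xi$.
\end{proof}

\section{Example}

We illustrate plans by recovering the upper bounds of Kobayashi and Rieck quoted in Remarks \ref{rmks}. Inequality (\ref{eq:count}) did not use primality, so $K$ may be any knot in $S^3$. Suppose that $K$ has a $b$-bridge presentation of genus $t(K)+1-i$.

Take $j$ holes with this decomposition, at height $0$. Draw all their descending legs to one paid minimum, so that each hole encloses $b-1$ sectors. In each sector place a copy of $K$ as a lower core loop of genus $t(K)+1$, at height $1$. Its free maximum receives the ascending leg of that sector, and its own leg descends to the paid minimum. The remaining $j$ ascending legs run to one paid maximum.

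This is a plan for $jb$ copies of $K$, of cost $jb(t(K)+1)-ji+2$. Hence
\[
t(jbK)\le jb\,t(K)+j(b-i),
\]
and so $gr_t(K)\le1-i/b$. The case $i=1$ is the main theorem of \cite{KR1} for knots in $S^3$. This plan has no ghost arcs. The new values in Theorem \ref{thm:main} come from the free vertices that ghost arcs provide.

\end{document}
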